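# Prover–Adversary games for branching programs without Immerman–Szelepcsényi

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das and Delkos proved that the sequent calculi eLDT and eLNDT, for deterministic and non-deterministic branching programs, are polynomially equivalent to two Prover–Adversary games. Their proof of the hard direction formalises a version of the Immerman–Szelepcsényi construction and passes through two intermediate systems. We give a short, self-contained proof that translates strategies directly into proofs. It needs just one identity about counting, and the induction step for that identity is a single truth-table check.

## 1. Introduction

Buss, Das and Knop [3] introduced eLDT and eLNDT. Das and Delkos [5] introduced corresponding games DB and NB, in the style of Pudlák and Buss [6]. Their main result is the following; definitions are in Section 2.

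**Theorem 1** ([5, Theorems 4.1, 4.5 and 6.1]). *Let $\Gamma\to\Delta$ be a sequent of eNDT formulas over extension axioms $\mathcal E$.*

*(a) From a winning NB strategy of size $N$ for $\Gamma\to\Delta$ over $\mathcal E$, one can construct in time $\mathrm{poly}(N)$ an eLNDT proof of $\Gamma\to\Delta$ over some $\mathcal E'\supseteq\mathcal E$.*

*(b) From an eLNDT proof of $\Gamma\to\Delta$ over $\mathcal E$ of size $N$, one can construct in polynomial time a winning NB strategy for it over $\mathcal E$ with $O(\log N)$ rounds.*

*Both parts also hold for eDT formulas, DB and eLDT.*

The difficulty lies in the non-deterministic case of (a): queries may negate programs, but eLNDT has no negation.

**The previous proof.** The only earlier proof I know is in [5, Sections 5–6]. It has three stages.

1. The strategy is converted to a game with queries in De Morgan form, using Spira's lemma and two divide-and-conquer strategies.
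2. That game is simulated in a calculus for positive Boolean combinations of programs. Negations are replaced by *deciders*, programs with a counter and a flag that are modelled on the Immerman–Szelepcsényi argument. The deciders are verified against separate threshold programs, by five lemmas covering sixteen families of sequents.
3. The intermediate calculus is simulated in eLNDT.

**What is new.** The theorem is theirs, and the contribution here is a simpler proof. Deciders are unnecessary, because the threshold programs can serve as the negations themselves. One identity (Lemma 4) replaces all five lemmas. Translating each query together with its complement then removes the normalisation of strategies and both intermediate systems. The same identity gives a short proof of the further result of [5] on $\exists\forall$ programs (Section 6).

**Credit.** If exactly $k$ of $B_1,\dots,B_n$ are true, then $B_i$ is false exactly when at least $k$ of the others are true. This is Berkowitz's pseudocomplement [2]. Atserias, Galesi and Pudlák [1] used it in proofs, together with a case split on $k$. Das and Delkos used it for negative literals in [4], and the case split also appears in [5]. Here it is applied to whole programs. Replacing the sinks of a program is standard (compare [3, 5]), as is double-rail logic. Reading strategies as cuts, and the binary search in (b), come from [6]. No result of these papers is assumed below.

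## 2. Definitions

We use the systems of [5].

**Formulas.** An *eNDT formula*, or simply a *formula*, is generated by
$$A,B::=0\mid 1\mid ApB\mid A\lor B\mid e .$$
Here $p$ is a propositional variable and $e$ is an extension variable. The *decision* $ApB$ means "if $p$ then $B$ else $A$". As a formula, $p$ abbreviates $0p1$. A set of *extension axioms* has the form $\mathcal E=\{e_i\leftrightarrow E_i\}_{i<m}$, where $E_i$ contains no $e_j$ with $j\ge i$.

**Proofs.** An eLNDT proof over $\mathcal E$ is a sequence of sequents, so lines may be reused. The initial sequents are $A\to A$, $\;0\to{}$, $\;{}\to1$, $\;e_i\to E_i$ and $E_i\to e_i$. The rules are exchange, weakening, contraction, cut, and
$$\frac{\Gamma,A\to\Delta\qquad\Gamma,B\to\Delta}{\Gamma,A\lor B\to\Delta}\qquad\qquad\frac{\Gamma\to\Delta,A,B}{\Gamma\to\Delta,A\lor B}$$
$$\frac{\Gamma,A\to\Delta,p\qquad\Gamma,p,B\to\Delta}{\Gamma,ApB\to\Delta}\qquad\frac{\Gamma\to\Delta,A,p\qquad\Gamma,p\to\Delta,B}{\Gamma\to\Delta,ApB}.$$
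Forbidding $\lor$ in formulas and axioms gives *eDT formulas* and eLDT. We leave structural rules implicit.

**Games.** A *query* of NB is a $\{\neg,\land,\lor\}$-combination of eNDT formulas. For DB, use eDT formulas instead. Prover asks queries, and Adversary answers each with 0 or 1. In the game for $\Gamma\to\Delta$, the members of $\Gamma$ start with answer 1 and those of $\Delta$ with answer 0. Prover wins when the answers contain one of the following *simple contradictions*:

1. $\{0\mapsto1\}$, $\{1\mapsto0\}$ or $\{e_i\mapsto b,\ E_i\mapsto1-b\}$.
2. Answers to $A,p,B,ApB$ that violate the truth table of a decision.
3. $\{Q\mapsto b,\ \neg Q\mapsto b\}$.
4. $\{Q_0\lor Q_1\mapsto0,\ Q_i\mapsto1\}$, $\{Q_0\lor Q_1\mapsto1,\ Q_0\mapsto0,\ Q_1\mapsto0\}$, or their duals for $\land$.
5. $\{A\mapsto0,\ B\mapsto1\}$, where $A\gtrsim B$.

Here $\gtrsim$ is the least reflexive relation on formulas closed under the rules
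$$\frac{A\gtrsim C\quad A\gtrsim D}{A\gtrsim C\lor D}\qquad\frac{A_i\gtrsim B}{A_0\lor A_1\gtrsim B}\qquad\frac{A\gtrsim C\quad B\gtrsim D}{ApB\gtrsim CpD}\qquad\frac{A\gtrsim E_i}{A\gtrsim e_i}\qquad\frac{E_i\gtrsim B}{e_i\gtrsim B}.$$
A *winning strategy* is a binary tree of queries with a simple contradiction on every branch.

**Size.** Size is the number of symbols, written $|\cdot|$. The size of a strategy includes its sequent and the axioms $\mathcal E$ that define its programs. The *weight* $\|A\|$ of a formula is $|A|$ plus the size of all axioms on which $A$ depends, directly or indirectly, each counted once.

## 3. Three lemmas

### Reasoning by truth tables

A *statement* is a Boolean condition on a bounded number of formulas, such as $A\equiv(B\land\neg C)$. Throughout, "bounded" means bounded by an absolute constant.

A statement abbreviates a set of sequents. The set contains $\Sigma\to\Pi$ for each way of declaring the formulas true ($\Sigma$) or false ($\Pi$) that violates the condition. We write $\vdash\varphi$ when the sequents of $\varphi$ have been derived in the proof under construction. This notation adds no connective to the calculus.

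**Lemma 2.** *Each of the following can be derived in $O(1)$ lines, with $O(1)$ formulas per line.*

*(i) Any statement that follows by truth tables from boundedly many derived statements, treating formulas as independent atoms.*

*(ii) The defining statements*
$$\neg0,\qquad 1,\qquad e_i\equiv E_i,\qquad (A\lor B)\equiv(A\text{ or }B),\qquad ApB\equiv(\text{if }p\text{ then }B\text{ else }A).$$

*Proof.* (i) Consider an assignment to all the formulas involved that violates the conclusion. It violates a premise, so its sequent is a weakening of a derived sequent. Having obtained all these sequents, cut out the formulas not mentioned in the conclusion, one at a time.

(ii) The first three statements consist of initial sequents. The other two follow by (i) from
$$A\to A\lor B,\qquad B\to A\lor B,\qquad A\lor B\to A,B,$$
$$A\to p,ApB,\qquad p,B\to ApB,\qquad ApB\to p,A,\qquad p,ApB\to B.$$
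Each of these follows from weakened identities by one logical rule. ∎

We call a use of Lemma 2 a *truth-table step*. By (ii), we need not distinguish $\lor$ in a formula from "or" in a statement.

### Replacing sinks

**Lemma 3.** *Let $A,C_0,C_1$ be formulas. Assume either that $C_0=0$ or that we are working in eLDT. In time polynomial in their weights, we can add extension axioms and construct a formula $A[C_0,C_1]$ with*
$$\vdash A[C_0,C_1]\equiv(\text{if }A\text{ then }C_1\text{ else }C_0).$$
*This formula and the new axioms have total size at most $\|A\|+|C_0|+|C_1|+O(1)$, and*
$$\|A[C_0,C_1]\|\le\|A\|+\|C_0\|+\|C_1\|+O(1).$$

*Proof.* Add axioms $c_0\leftrightarrow C_0$ and $c_1\leftrightarrow C_1$, with $c_0,c_1$ fresh. For a formula $D$, obtain $D'$ by replacing $0$ by $c_0$, $1$ by $c_1$, and each extension variable $e$ by a fresh $e'$. For each axiom $e\leftrightarrow E$ on which $A$ depends, add $e'\leftrightarrow E'$, keeping the original order. Put $A[C_0,C_1]=A'$. The size bounds hold because $|D'|=|D|$.

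Now derive
$$D'\equiv(\text{if }D\text{ then }c_1\text{ else }c_0)$$
for all subformulas $D$ of those axioms and of $A$, from the sinks upwards. Each takes one truth-table step from the statements for its immediate subformulas or, if $D=e$, from the statement for $E$. If $D=D_1\lor D_2$, then $C_0=0$ by assumption, and the step is distributivity:
$$(D_1\land c_1)\lor(D_2\land c_1)\equiv(D_1\lor D_2)\land c_1.\qquad∎$$

Write $A\sqcap C$ for the formula $A[0,C]$. Then $\vdash(A\sqcap C)\equiv A\land C$. Only $A$ is copied in forming $A\sqcap C$.

### The counting identity

Fix formulas $B_1,\dots,B_n$. Write $[j]=\{1,\dots,j\}$ and $I-i=I\setminus\{i\}$. We use only the $O(n^2)$ sets $I$ of the form $[j]$ or $[j]-i$, with $j\le n$. This family is closed under deleting the largest element.

By recursion on $|I|$, define a formula $T_k(I)$ expressing that at least $k$ of the $B_i$ with $i\in I$ are true. It is $1$ if $k\le0$, and $0$ if $k>|I|$. Otherwise it is a fresh extension variable with the axiom
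$$T_k(I)\leftrightarrow T_k(I-j)\lor\bigl(B_j\sqcap T_{k-1}(I-j)\bigr),\qquad j=\max I.$$
For nonempty $I$ and every $k$, we therefore have
$$\vdash T_k(I)\equiv T_k(I-j)\lor\bigl(B_j\land T_{k-1}(I-j)\bigr),\qquad j=\max I.\tag{1}$$
When $k\le0$ or $k>|I|$, this is trivial from the constants.

All we need to know about counting is that one may also expand on an index other than the largest.

**Lemma 4.** *For all $1\le i\le j\le n$ and $0\le k\le n+1$,*
$$\vdash T_k([j])\equiv T_k([j]-i)\lor\bigl(B_i\land T_{k-1}([j]-i)\bigr).$$
*Given (1), this takes $O(n^3)$ truth-table steps in total.*

*Proof.* Use induction on $j$. The case $k=0$ is trivial, and the case $j=i$ is (1). Otherwise, let $x,y,z$ be $T_k,T_{k-1},T_{k-2}$ of the set $[j-1]-i$. Write conjunction as juxtaposition.

By (1) and then the induction hypothesis, the left side is equivalent to
$$(x\lor B_iy)\lor B_j(y\lor B_iz).$$
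By two uses of (1), the right side is equivalent to
$$(x\lor B_jy)\lor B_i(y\lor B_jz).$$
Both are equivalent to $x\lor B_iy\lor B_jy\lor B_iB_jz$. So each triple $(i,j,k)$ costs one truth-table step. ∎

Put $t_k=T_k([n])$, so that $t_0=1$ and $t_{n+1}=0$. Let $H_k$ be the statement $t_k\land\neg t_{k+1}$. For a fixed $k\in\{0,\dots,n\}$, put
$$B_i^-=T_k([n]-i).$$
Lemma 4, at $k$ and at $k+1$, gives the sequents $t_k\to B_i,B_i^-$ and $B_i,B_i^-\to t_{k+1}$. Hence
$$\vdash H_k\Rightarrow(B_i^-\equiv\neg B_i).\tag{2}$$

## 4. From strategies to proofs

We prove Theorem 1(a), first for NB. Let $B_1,\dots,B_n$ be the distinct formulas occurring as queries or subqueries in the strategy, including its initial state. Fix $k\in\{0,\dots,n\}$.

**Step 1: translate the queries.** To each query or subquery $Q$ we assign formulas $Q^+$ and $Q^-$. If $Q$ is a formula $B_i$, put $B_i^+=B_i$ and take $B_i^-$ as above. For the other queries, put
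$$\begin{aligned}
(\neg P)^+&=P^-,&(\neg P)^-&=P^+,\\
(P\land Q)^+&=P^+\sqcap Q^+,&(P\land Q)^-&=P^-\lor Q^-,\\
(P\lor Q)^+&=P^+\lor Q^+,&(P\lor Q)^-&=P^-\sqcap Q^-.
\end{aligned}$$
Starting from (2), one truth-table step per subquery gives
$$\vdash H_k\Rightarrow(Q^-\equiv\neg Q^+).$$
Consequently, under the hypothesis $H_k$, we derive
$$(\neg P)^+\equiv\neg P^+,\qquad(P\land Q)^+\equiv P^+\land Q^+,\qquad(P\lor Q)^+\equiv P^+\lor Q^+.\tag{3}$$
The last of these also holds when $P\lor Q$ is itself a formula, since $+$ fixes formulas.

**Step 2: read the strategy as a tree of cuts.** At a node of the strategy, let $\Sigma$ and $\Pi$ list the queries so far answered 1 and 0 respectively, including the initial state. Working from the leaves to the root, we derive
$$t_k,\Sigma^+\to\Pi^+,t_{k+1}.\tag{4}$$

- At a leaf of type 1–4, this follows from (3) and Lemma 2 by a truth-table step and weakening.
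- At a leaf of type 5, it is a weakening of $B\to A$, where $A\gtrsim B$. To derive $B\to A$, read each judgement $C\gtrsim D$ as the sequent $D\to C$. Every rule for $\gtrsim$ then becomes a truth-table step. Only subformulas of $A$, $B$ and $\mathcal E$ are involved, so there are $O(N^2)$ possible judgements. Compute the closure under the rules, deriving each judgement once.
- At a node that asks $Q$, cut the sequents of the two children on $Q^+$.

At the root, (4) is
$$t_k,\Gamma\to\Delta,t_{k+1}.$$

**Step 3: combine the cases.** Carry out Steps 1 and 2 for $k=0,\dots,n$. Since $t_0=1$ and $t_{n+1}=0$, cutting on $t_0,\dots,t_{n+1}$ gives $\Gamma\to\Delta$.

**Size.** We have $n\le N$ and $\|B_i\|\le N$. There are $O(N^3)$ threshold variables. Each adds $O(N)$ symbols of axioms, because its definition copies only one $B_j$. So every threshold has weight $O(N^4)$.

By Lemma 3, each operation in Step 1 gives weight at most the sum of the weights of its arguments, plus a constant. Since a query is a tree, it follows that $\|Q^\pm\|=O(|Q|\,N^4)$.

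There are at most $N$ subqueries, $O(N)$ nodes and $N+1$ values of $k$. Thus we use Lemmas 2 and 3 polynomially many times, on formulas of polynomial weight, and each sequent (4) has polynomial size. Every new axiom defines a fresh variable from earlier ones, so $\mathcal E'\supseteq\mathcal E$ is a set of extension axioms.

**The deterministic case.** Here no thresholds are needed. Put $B^+=B$ for eDT formulas, and
$$(\neg P)^+=P^+[1,0],\qquad(P\land Q)^+=P^+[0,Q^+],\qquad(P\lor Q)^+=P^+[Q^+,1].$$
Lemma 3 gives (3) in eLDT with no hypothesis, and $\|Q^+\|=O(|Q|\,N)$. Step 2, with $t_k$ and $t_{k+1}$ omitted, produces the required proof. This completes part (a). ∎

## 5. From proofs to strategies

We prove Theorem 1(b), by the same argument for both games. If $\Gamma$ and $\Delta$ share a formula, Prover has already won by reflexivity of $\gtrsim$. Otherwise she plays as follows, reusing the old answer whenever a query would be repeated. We say that an answer *must* be given if the other answer lets her win in $O(\log N)$ rounds.

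For queries $R_1,\dots,R_r$ with $r\le N$, put $D_0=0$ and $D_i=D_{i-1}\lor R_i$, and call $D_r$ their *disjunction*. Prover has two procedures, each taking $O(\log N)$ rounds.

- **Find.** Suppose $D_r\mapsto1$. The answer to $D_0$ must be 0. Binary search finds an $i$ with $D_{i-1}\mapsto0$ and $D_i\mapsto1$. The answer to $R_i$ must then be 1.
- **Refute.** Suppose $D_r\mapsto0$ and $R_j\mapsto1$ for some $j\le r$. The answer to $D_j$ must be 1. Binary search between $j$ and $r$ finds an $i$ with $D_{i-1}\mapsto1$ and $D_i\mapsto0$, and Prover wins.

Let the proof be $L_1,\dots,L_m$. The *literals* of a sequent are the queries $\neg A$ for $A$ on its left, and $B$ for $B$ on its right. Let $Q_i$ be the disjunction of the literals of $L_i$.

1. Prover asks $Q_m$. The answer must be 0, since otherwise Find contradicts the initial state. So $\neg Q_m$ must be answered 1. By Refute, so must the disjunction of $\neg Q_1,\dots,\neg Q_m$.
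2. Find gives an $i$ such that $\neg Q_i\mapsto1$, while the disjunction of $\neg Q_1,\dots,\neg Q_{i-1}$ is answered 0. Then $Q_i$ must be answered 0.
3. For each of the at most two premises $L_j$ of $L_i$, Refute shows that $\neg Q_j$ must be answered 0. So $Q_j$ must be answered 1, and Find gives a literal of $L_j$ answered 1.
4. Prover asks the at most four principal and auxiliary formulas of the inference or initial sequent $L_i$, and their negations.

Unless Prover has already won, some literal of $L_i$ has now been answered 1. Indeed, a literal found in step 3 that comes from the context is also a literal of $L_i$. If none comes from the context, the claim is just the truth-table soundness of the rule or initial sequent with its context deleted. Since $Q_i\mapsto0$, Prover wins by Refute.

Each play uses $O(1)$ calls to the two procedures and $O(1)$ other queries. The strategy therefore has depth $O(\log N)$. Its queries have size $O(N)$, so it can be written out in polynomial time. This completes the proof of Theorem 1. ∎

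## 6. The collapse of $\exists\forall$ programs

The system $\mathrm{eL}\exists\forall\mathrm{DT}$ of [5] uses formulas of two kinds:
$$U,V::=0\mid1\mid UpV\mid U\land V\mid u,\qquad\qquad X,Y::=U\mid XpY\mid X\lor Y\mid x.$$
It has well-founded extension axioms $u\leftrightarrow U$ and $x\leftrightarrow X$. Its rules are those of eLNDT together with the usual sequent rules for $\land$.

**Theorem 5** ([5, Theorem 7.3]). *eLNDT polynomially simulates $\mathrm{eL}\exists\forall\mathrm{DT}$ on sequents containing neither $\land$ nor extension variables.*

*Proof.* For $U$ of the first kind, obtain an eNDT formula $\overline U$ by swapping $0$ and $1$, changing $\land$ to $\lor$, and replacing each $u$ by a fresh $\bar u$. For each axiom $u\leftrightarrow U$, add $\bar u\leftrightarrow\overline U$. Let $B_1,\dots,B_n$ list the formulas $\overline U$, for all subformulas $U$ of the first kind in the given proof and its axioms.

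Fix $k\in\{0,\dots,n\}$. Define a translation $*$ that fixes constants and commutes with decisions and $\lor$. If $U$ is a conjunction or a variable $u$, put $U^*=(\overline U)^-$. For each axiom $x\leftrightarrow X$, let $x^*$ be a fresh variable with axiom $x^*\leftrightarrow X^*$. Then
$$\vdash H_k\Rightarrow(U^*\equiv\neg\overline U)$$
for every $U$ under consideration. For conjunctions and variables this is (2). For constants and decisions it follows inductively, by one truth-table step each.

Hence, under $H_k$, we derive $(U\land V)^*\equiv U^*\land V^*$, and also $u^*\equiv U^*$ for each axiom $u\leftrightarrow U$.

Replace each line $\Sigma\to\Pi$ of the proof by $t_k,\Sigma^*\to\Pi^*,t_{k+1}$. The equivalences just derived justify the $\land$-inferences and the $u$-axioms, with $O(1)$ cuts each. All other steps remain correct up to structural rules. The translation fixes the end-sequent $\Gamma\to\Delta$, so we obtain a polynomial-size proof of $t_k,\Gamma\to\Delta,t_{k+1}$. Finish as in Step 3 of Section 4. ∎
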